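\documentclass[a4paper,12pt]{article}
\usepackage{parskip}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\title{Nekhoroshev theory and interpolating arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the Nekhoroshev theorem for analytic
exact symplectic maps close to a convex integrable map. The proof uses neither
normal forms nor an approximating flow. Instead, an adiabatic invariant with
exponentially small drift is obtained directly from the action of a polynomial
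arc which interpolates the trajectory.
\end{abstract}

\section{Introduction}

KAM theory shows that most trajectories of a non-degenerate near-integrable
Hamiltonian system lie on invariant tori \cite{Arnold63}. With more than two
degrees of freedom the tori do not confine the remaining trajectories, and
their actions may drift \cite{Arnold64}. Nekhoroshev \cite{Nekhoroshev77}
proved that in an analytic system with a steep, for instance convex, integrable
part such a drift takes an exponentially long time.

For convex flows the classical stability exponents are due to Lochak and
Neishtadt \cite{LochakN92} and to P\"oschel \cite{Poschel93}. The first paper
follows Lochak's idea \cite{Lochak92} of working near periodic motions only,
and the second one follows Nekhoroshev's geometry of resonances. Both construct
a normal form by a long sequence of canonical transformations, which can be
replaced by continuous averaging \cite{Xue12}. The theorem for maps is obtained
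by adding an analytic suspension theorem \cite{KuksinP94}, or by constructing
normal forms for generating functions \cite{Guzzo04}.

Gelfreich and Vieiro \cite{GV24} found a proof for maps without normal forms.
Near a periodic torus a suitable iterate $f$ of the map is close to the
identity. They differentiate a polynomial which interpolates a trajectory of
$f$ to get a vector field \cite{GV18}, prove that its time-one map is
exponentially close to $f$, and prove that the field is exponentially close to
a Hamiltonian one. This refines the embedding theorems of
\cite{Neishtadt84,BenettinG94}. The embedding into a flow is streamlined and
developed in \cite{GV24b,GV26}, where it again rests on a comparison with a
formal vector field.

In this paper we prove the main theorem of \cite{GV24} without any embedding.
Stability requires only an almost conserved function, and this function can be
written down at once. Suppose that $f^*(p\cdot dq)-p\cdot dq=dS$. Let $P_x$ be
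the polynomial with $P_x(k)=f^k(x)$ for $k=0,\dots,m$, and put
\[
E(x)=\int_{P_x([0,1])}p\cdot dq-S(x).
\]
Then $E(f(x))-E(x)$ is exactly the symplectic area between the arcs
$f\circ P_x$ and $P_{f(x)}$. The difference of these two arcs is analytic in a
large disc and vanishes at $m+1$ points, so the area is exponentially small
in~$m$. The only tools needed are the pigeonhole principle, the Schwarz lemma,
the maximum modulus principle and the Cauchy estimate.

Several ingredients are borrowed. The combination of simultaneous approximation
and convexity is Lochak's. The rescaled iterate, its a priori bounds, and Newton
interpolation of an order inversely proportional to the distance from the
identity are taken from \cite{GV24}. Kruskal \cite{Kruskal62} obtained
adiabatic invariants as actions of almost invariant loops, and the relation
between areas and $S$ is a standard tool of transport theory \cite{MMP84}. The
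closest precursor of the formula for $E$ is due to Skeel and Hardy
\cite{SkeelH01}, who evaluate the modified energy of a symplectic integrator by
interpolating a trajectory together with an action-like variable. Moan and
Niesen \cite{MoanN14} proved exponential accuracy for a version of that method,
starting from the existence of a modified Hamiltonian flow. Our contribution is
the direct proof that $E$ is almost conserved, which makes such a flow
unnecessary.

Section~\ref{Se:thm} states the Nekhoroshev theorem and reduces it to a local
statement. Section~\ref{Se:apriori} introduces the near-identity iterate and
outlines the argument. Sections~\ref{Se:arcs} and~\ref{Se:invariant} contain the
new part: the estimates for interpolating arcs and for the adiabatic invariant.
The proof is completed in Section~\ref{Se:confinement}. In
Section~\ref{Se:tori} we deduce bounds near fully resonant tori, and in
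Section~\ref{Se:comments} we compare the proof with the earlier ones.

\section{Nekhoroshev estimates for a symplectic map\label{Se:thm}}

Let $\T^d=\R^d/\Z^d$ and let $B_R\subset\R^d$ be a ball. For $\varepsilon>0$ we
consider a map defined near $B_R\times\T^d$. We identify it with its lift
$F_\varepsilon:(I,\varphi)\mapsto(\bar I,\bar\varphi)$,
\begin{equation}\label{Eq:map}
\bar I=I+\varepsilon a(I,\varphi),\qquad
\bar\varphi=\varphi+\omega(I)+\varepsilon b(I,\varphi),
\end{equation}
where $\omega=h_0'$. The functions $a$ and $b$ are $\Z^d$-periodic in $\varphi$
and may depend on $\varepsilon$ in any way. We use the Euclidean norm for real
and complex vectors, and the corresponding operator norm for matrices. For some
$\sigma,r>0$ let
\[
\mathcal D=\bigl\{(I,\varphi)\in\C^{2d}:\ \dist(I,B_R)\le\sigma,\
|\operatorname{Im}\varphi|\le r\bigr\}.
\]
We make three assumptions.
\begin{itemize}
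\item \emph{Analyticity.} The functions $h_0,a,b$ are analytic on $\mathcal D$
and real for real arguments. There is $M\ge1$ such that
$|a|,|b|,\|\omega'\|\le M$ on $\mathcal D$.
\item \emph{Exactness.} On the real part of $\mathcal D$ we have
$\bar I\cdot d\bar\varphi-I\cdot d\varphi=dS_0$, where the function $S_0$ is
periodic in $\varphi$.
\item \emph{Convexity.} There is $\nu>0$ such that on the real part of
$\mathcal D$ we have $h_0''(I)(v,v)\ge\nu|v|^2$ for all $v\in\R^d$.
\end{itemize}
These are the assumptions of \cite{GV24}, up to the choice of the norm, which
affects only the constants. We write
$(I_k,\varphi_k)=F_\varepsilon^k(I_0,\varphi_0)$ and
\[
\alpha=\frac1{2(d+1)}.
\]
Every bound on $I_k$ below includes the claim that this iterate is defined.

\begin{thm}[Nekhoroshev theorem]\label{Thm:main}
Under these assumptions there are $c_1,c_2,c_3>0$, depending only on
$d,\sigma,r,M,\nu$, such that every trajectory starting in $B_R\times\T^d$
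satisfies
\[
|I_k-I_0|<c_1\varepsilon^{\alpha}
\qquad\text{for}\quad
0\le k\le T_\varepsilon=c_2\exp\bigl(c_3\varepsilon^{-\alpha}\bigr).
\]
\end{thm}

The theorem follows from a local statement about a trajectory whose initial
frequency is close to a rational vector. All smallness conditions are expressed
through one constant,
\begin{equation}\label{Eq:kappa}
\kappa=\frac{\min\{1,\sigma,r,\nu\}}{20000\,\sqrt d\,M^4}.
\end{equation}

\begin{thm}[stability near a rational frequency]\label{Thm:local}
Let $(I_0,\varphi_0)$ be real with $\dist(I_0,B_R)\le\sigma/2$. Suppose that
$n\in\N$, $\omega_*\in\frac1n\Z^d$ and $\rho>0$ satisfy
\begin{equation}\label{Eq:hyp}
|\omega(I_0)-\omega_*|\le\kappa\rho,\qquad
\varepsilon\le\kappa\rho^2,\qquad
n\rho\le\kappa.
\end{equation}
Then
\[
|I_k-I_0|<\rho\qquad\text{for}\quad
0\le k\le n\exp\Bigl(\frac{\kappa}{n\rho}\Bigr).
\]
\end{thm}

\begin{proof}[Derivation of Theorem~\ref{Thm:main}]
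Put $c_1=2\sqrt d/\kappa$, $c_2=\e^{-1}$ and $c_3=\kappa/c_1<1$. If
$\varepsilon^\alpha>c_3$, then $T_\varepsilon<1$ and there is nothing to prove.
Otherwise let
$N=\lfloor\varepsilon^{-\alpha}\rfloor\ge\frac12\varepsilon^{-\alpha}$.

We use Dirichlet's argument. Divide $\T^d$ into $N^d$ cubes of side $1/N$. Two
of the points $k\omega(I_0)$, $0\le k\le N^d$, fall into the same cube. Hence
there are $n\in\N$ and $\omega_*\in\frac1n\Z^d$ with
\[
n\le N^d,\qquad |\omega(I_0)-\omega_*|\le\frac{\sqrt d}{nN}.
\]
Take $\rho=\sqrt d/(\kappa nN)$. The first condition in \eqref{Eq:hyp} holds by
this choice, and the other two hold because
\[
\kappa\rho^2\ge N^{-2(d+1)}\ge\varepsilon,\qquad
n\rho\le c_1\varepsilon^\alpha\le\kappa.
\]
Since $\rho\le c_1\varepsilon^\alpha$ and
$\kappa/(n\rho)\ge c_3\varepsilon^{-\alpha}$, Theorem~\ref{Thm:local} gives the
result.
\end{proof}

\section{A priori bounds and plan of the proof\label{Se:apriori}}

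Assume the hypotheses of Theorem~\ref{Thm:local} and put $\eta=n\rho$, so that
$\rho\le\eta\le\kappa<1$. In the variables $(p,q)$ defined by $I=I_0+\rho p$ and
$\varphi=q$, trajectories of $F_\varepsilon$ satisfy
\begin{equation}\label{Eq:scaled}
p_{k+1}=p_k+\frac\varepsilon\rho\,a,\qquad
q_{k+1}=q_k+\omega_*+\rho K'(p_k)+\varepsilon b,
\end{equation}
where $a$ and $b$ are evaluated at $(I_0+\rho p_k,q_k)$ and
\[
K(p)=\rho^{-2}\bigl(h_0(I_0+\rho p)-h_0(I_0)-\rho\,\omega_*\cdot p\bigr).
\]
As $3\rho\le\sigma/2$, the complex set
$V=\{|p|\le3,\ |\operatorname{Im}q|\le r\}$ corresponds to a part of
$\mathcal D$. We have $K(0)=0$, $|K'(0)|\le\kappa$ and
$K''(p)=h_0''(I_0+\rho p)$. Therefore $\|K''\|\le M$ and $|K'|\le4M$ on $V$, and
\begin{equation}\label{Eq:convex}
K(p)\ge\tfrac12\nu|p|^2-\kappa\qquad\text{for real $p$ with $|p|\le1$.}
\end{equation}

We write $U_s$ for the open $s$-neighbourhood in $\C^{2d}$ of a set
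$U\subset\R^{2d}$. Let
\begin{equation}\label{Eq:U}
U=\{(p,q)\in\R^{2d}:|p|\le1\},\qquad
\delta=\min\{1,r/2\},\qquad
\mu=7M^2\eta.
\end{equation}
By \eqref{Eq:kappa} we have $840M^2\kappa\le\delta$, and so
\begin{equation}\label{Eq:ratio}
\frac{\delta}{120\mu}\ge\frac\kappa\eta\ge1.
\end{equation}

\begin{lemma}[a priori bounds]\label{Le:apriori}
If $(p_0,q_0)\in U_\delta$ and $0\le k\le n$, then $(p_k,q_k)\in V$ and
\begin{gather}
|p_k-p_0|\le M\kappa\eta,\qquad
|q_k-q_0-k\omega_*-k\rho K'(p_0)|\le2M^2\kappa\eta,\label{Eq:apriori}\\
|p_k-p_0|+|q_k-q_0-k\omega_*|\le\mu.\label{Eq:nearid}
\end{gather}
\end{lemma}

\begin{proof}
The claim is clear for $k=0$. If it holds for all smaller indices, we sum
\eqref{Eq:scaled} and use $\varepsilon\le\kappa\rho^2$. The two left-hand sides
in \eqref{Eq:apriori} are then bounded, respectively, by
\[
nM\varepsilon/\rho\le M\kappa\eta
\qquad\text{and}\qquad
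n\rho\,M\cdot M\kappa\eta+nM\varepsilon\le2M^2\kappa\eta.
\]
Together with $|k\rho K'(p_0)|\le4M\eta$ this gives \eqref{Eq:nearid}. Since
$\mu\le\delta$ and $\omega_*$ is real, we get $|p_k|\le1+2\delta\le3$ and
$|\operatorname{Im}q_k|\le2\delta\le r$.
\end{proof}

Thus the map
\begin{equation}\label{Eq:f}
f:(p_0,q_0)\mapsto(p_n,\,q_n-n\omega_*)
\end{equation}
is analytic and $\mu$-close to the identity on $U_\delta$. In the next two
sections we show that the generating function $W$ of any such exact symplectic
map changes by $O(\mu^2)$ over exponentially many iterates. For the map
\eqref{Eq:f}, the bounds \eqref{Eq:apriori} will show that $W$ equals $\eta K$
up to a constant and an error $O(\kappa\eta)$. So $K$ remains $O(\kappa)$ along
the trajectory, and by \eqref{Eq:convex} the trajectory cannot reach $|p|=1$.

\section{Interpolating arcs\label{Se:arcs}}

In this section and the next one, $U\subset\R^{2d}$ is an arbitrary set and
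$\delta,\mu$ are arbitrary positive numbers. The map $f:U_\delta\to\C^{2d}$ is
any analytic map, real for real arguments, and $m\ge1$ is an integer, such that
\begin{equation}\label{Eq:standing}
|f(y)-y|\le\mu\quad\text{for all }y\in U_\delta,\qquad 60\,m\mu\le\delta.
\end{equation}
We apply the Schwarz lemma, the maximum modulus principle and the Cauchy
estimate to vector-valued functions. These versions follow from the scalar ones
by taking products with unit vectors.

Let $x\in U$. The iterates $f^k(x)$ with $k\le m+1$ are defined, because they
stay within $(m+1)\mu<\delta$ of $x$. The polynomial of degree at most $m$ with
$P_x(k)=f^k(x)$ for $k=0,\dots,m$ is given by Newton's formula
\[
P_x(t)=x+\sum_{j=1}^m\binom tj\Delta_j(x),\qquad
\Delta_1=f-\mathrm{id},\quad \Delta_{j+1}=\Delta_j\circ f-\Delta_j .
\]
Its restriction to $[0,1]$ is a real curve from $x$ to $f(x)$, which we call the
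\emph{interpolating arc}. We first show that $P_x$ stays close to $x$ on a
complex disc several times larger than the interval containing the nodes.

\begin{lemma}\label{Le:disc}
If $x\in U$, $t\in\C$ and $|t|\le4m$, then $|P_x(t)-x|\le2\mu|t|$.
\end{lemma}

\begin{proof}
Fix $j\le m$ and let $\ell=\delta/j>\mu$. Suppose that $u$ is analytic and
$|u|\le L$ on $U_s$, where $\ell<s\le\delta$. For $y\in U_{s-\ell}$ the function
\[
z\mapsto u\bigl(y+z(f(y)-y)\bigr)-u(y)
\]
is analytic in the disc $|z|<\ell/\mu$, is bounded by $2L$ and vanishes at
$z=0$. The Schwarz lemma at $z=1$ gives $|u\circ f-u|\le2L\mu/\ell$ on
$U_{s-\ell}$. Starting from $|\Delta_1|\le\mu$ on $U_\delta$ and using this
bound $j-1$ times, we get
\[
|\Delta_j(x)|\le\mu\,(2j\mu/\delta)^{j-1}.
\]
For $|t|\le4m$ we have $\bigl|\binom tj\bigr|\le|t|\,(5m)^{j-1}/j!$. Since
$j^{j-1}\le\e^{j-1}j!$ and $10\e\,m\mu/\delta\le\e/6<\frac12$, we conclude that
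\[
|P_x(t)-x|\le\mu|t|\sum_{j=1}^m\Bigl(\frac{10\e\,m\mu}{\delta}\Bigr)^{j-1}
\le2\mu|t|.\qedhere
\]
\end{proof}

The next lemma says that $f$ maps the interpolating arc of $x$ almost onto the
interpolating arc of $f(x)$. It is the only source of exponential smallness in
the paper.

\begin{lemma}[almost invariance of the arcs]\label{Le:arcs}
Let $x\in U$, $Q_x=f\circ P_x$ and $0\le t\le1$. Then $|\dot P_x(t)|\le3\mu$
and $|\dot Q_x(t)|\le3\mu$. If also $f(x)\in U$, then
\[
|Q_x(t)-P_{f(x)}(t)|\le6\mu\,3^{-m}.
\]
\end{lemma}

\begin{proof}
As $8m\mu<\delta$, Lemma~\ref{Le:disc} shows that $Q_x$ is analytic on the disc
$|t|\le4m$, and that $|Q_x(t)-x|\le2\mu|t|+\mu$ there. In particular, $P_x-x$
and $Q_x-x$ are bounded by $9\mu$ for $|t|\le4$. The Cauchy estimate on discs of
radius $3$ gives the bounds for the derivatives.

The function $G=Q_x-P_{f(x)}$ vanishes at $t=0,1,\dots,m$, because both terms
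equal $f^{k+1}(x)$ at $t=k$. For $|t|\le4m$ we have
\[
|G|\le|Q_x-x|+|x-f(x)|+|f(x)-P_{f(x)}|\le(16m+2)\mu\le18m\mu.
\]
Let $w(t)=t(t-1)\cdots(t-m)$. Then $|w|\ge(3m)^{m+1}$ on the circle $|t|=4m$,
and $|w|\le m^m$ on $[0,1]$. The maximum modulus principle for the analytic
function $G/w$ gives, for $0\le t\le1$,
\[
|G(t)|\le m^m\,\frac{18m\mu}{(3m)^{m+1}}=6\mu\,3^{-m}.\qedhere
\]
\end{proof}

\section{An adiabatic invariant of a near-identity symplectic
map\label{Se:invariant}}

Suppose in addition that $f:(p,q)\mapsto(\bar p,\bar q)$ satisfies
\begin{equation}\label{Eq:exact}
\bar p\cdot d\bar q-p\cdot dq=dS
\end{equation}
for some function $S$ on the real part of $U_\delta$. Let
$W=p\cdot(\bar q-q)-S$. Then
\begin{equation}\label{Eq:dW}
dW=(\bar q-q)\cdot dp-(\bar p-p)\cdot d\bar q .
\end{equation}
So $W$ is the usual generating function of $f$. We regard it as a function of
the initial point $(p,q)$, and no implicit equation has to be solved.

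\begin{thm}\label{Thm:invariant}
Assume \eqref{Eq:standing} and \eqref{Eq:exact}. If $j\le3^m$ and the points
$x_i=f^i(x_0)$ belong to $U$ for $0\le i\le j$, then
\[
|W(x_j)-W(x_0)|\le42\mu^2.
\]
\end{thm}

\begin{proof}
For an arc $\gamma(t)=(p(t),q(t))$ let $A(\gamma)=\int_0^1p\cdot\dot q\,dt$ be
its action. For $x\in U$ define
\begin{equation}\label{Eq:E}
E(x)=A(P_x)-S(x).
\end{equation}
The arc $P_x=(p(t),q(t))$ joins $x$ to $f(x)$. Hence, by Lemmas~\ref{Le:disc}
and~\ref{Le:arcs},
\begin{equation}\label{Eq:E-W}
|E(x)-W(x)|=\Bigl|\int_0^1\bigl(p(t)-p(0)\bigr)\cdot\dot q(t)\,dt\Bigr|
\le\int_0^12\mu t\cdot3\mu\,dt=3\mu^2.
\end{equation}

Now let $x$ and $f(x)$ belong to $U$. Integrating \eqref{Eq:exact} along $P_x$
we get $A(Q_x)-A(P_x)=S(f(x))-S(x)$, that is,
\[
E(f(x))-E(x)=A(P_{f(x)})-A(Q_x).
\]
The arcs $P_{f(x)}=(u,v)$ and $Q_x=(\tilde u,\tilde v)$ have the same end
points. Integration by parts gives
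\[
A(P_{f(x)})-A(Q_x)
=\int_0^1\bigl((u-\tilde u)\cdot\dot v-(v-\tilde v)\cdot\dot{\tilde u}\bigr)\,dt,
\]
and Lemma~\ref{Le:arcs} implies that
\begin{equation}\label{Eq:drift}
|E(f(x))-E(x)|\le2\cdot6\mu\,3^{-m}\cdot3\mu=36\mu^2\,3^{-m}.
\end{equation}
We sum \eqref{Eq:drift} over $j\le3^m$ steps and apply \eqref{Eq:E-W} at $x_0$
and $x_j$.
\end{proof}

\section{Confinement of the actions\label{Se:confinement}}

\begin{proof}[Proof of Theorem~\ref{Thm:local}]
We return to $U$, $\delta$, $\mu$ and $f$ defined by \eqref{Eq:U} and
\eqref{Eq:f}. Let $m=\lfloor\delta/(60\mu)\rfloor$. By \eqref{Eq:ratio} we have
$m\ge\kappa/\eta\ge1$, and by \eqref{Eq:nearid} the conditions
\eqref{Eq:standing} hold. Since $\rho\,p\cdot dq=I\cdot d\varphi-I_0\cdot dq$,
exactness of $F_\varepsilon$ gives \eqref{Eq:exact} with
\[
S=\frac1\rho\Bigl(\,\sum_{k=0}^{n-1}S_0\circ F_\varepsilon^k
-I_0\cdot(\bar q-q)\Bigr).
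\]
The lift $F_\varepsilon$ commutes with integer shifts of the angles, so
$\bar q-q$, $S$ and $W$ are periodic in $q$.

Next we compare $W$ with $\eta K$. By \eqref{Eq:dW},
\[
d(W-\eta K)=\bigl(\bar q-q-\eta K'(p)\bigr)\cdot dp-(\bar p-p)\cdot d\bar q.
\]
The Cauchy estimate gives $\|f'\|\le1+\mu/\delta\le2$ on $U$. So
\eqref{Eq:apriori} with $k=n$ shows that
$|\nabla(W-\eta K)|\le4M^2\kappa\eta$ on $U$. Let $x_0=(0,\varphi_0)$. After an
integer shift of $q$, any $x=(p,q)\in U$ is joined to $x_0$ by a segment in $U$
of length at most $2\sqrt d$. As $K(0)=0$, we get
\begin{equation}\label{Eq:W-K}
|W(x)-W(x_0)-\eta K(p)|\le8\sqrt d\,M^2\kappa\eta .
\end{equation}

Let $(p_k,q_k)$ be the trajectory of $x_0$ under \eqref{Eq:scaled}, so that
$I_k-I_0=\rho p_k$. Since $n\omega_*\in\Z^d$, the iterates of $x_0$ under $f$
are $x_j=(p_{jn},q_{jn}-jn\omega_*)$. Suppose that $x_0,\dots,x_j\in U$ for some
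$j\le3^m$, which is true for $j=0$. Theorem~\ref{Thm:invariant} gives
\[
|W(x_j)-W(x_0)|\le42\,(7M^2\eta)^2\le2058M^4\kappa\eta .
\]
Combining this with \eqref{Eq:convex}, \eqref{Eq:W-K} and \eqref{Eq:kappa}, we
obtain
\[
\tfrac12\nu|p_{jn}|^2\le K(p_{jn})+\kappa
\le\bigl(2058M^4+8\sqrt d\,M^2+1\bigr)\kappa\le\tfrac18\nu .
\]
Thus $|p_{jn}|\le\frac12$. By Lemma~\ref{Le:apriori} applied at $x_j$, the next
$n$ iterates are defined and
\[
|p_k|\le\tfrac12+M\kappa\eta<1\qquad\text{for}\quad jn\le k\le(j+1)n .
\]
In particular $x_{j+1}\in U$. By induction, $|I_k-I_0|<\rho$ for all
$k\le n3^m$. Finally, $3^m\ge\exp(\kappa/\eta)$ and $\eta=n\rho$.
\end{proof}

This also completes the proof of Theorem~\ref{Thm:main}.

\section{Neighbourhoods of fully resonant tori\label{Se:tori}}

The radius $\rho$ in Theorem~\ref{Thm:local} is a free parameter. For this
reason both kinds of local estimates in \cite{GV24} follow from one statement.

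\begin{cor}\label{Cor:torus}
Let $I_*\in B_R$ and $n\omega(I_*)\in\Z^d$. Suppose that
$\varepsilon\le\kappa\rho^2$ and $n\rho\le\kappa$. Then every real trajectory
with $|I_0-I_*|\le\kappa\rho/M$ satisfies
\[
|I_k-I_*|<2\rho\qquad\text{for}\quad
0\le k\le n\exp\Bigl(\frac\kappa{n\rho}\Bigr).
\]
\end{cor}

\begin{proof}
We have $|I_0-I_*|\le\rho\le\sigma/2$ and
$|\omega(I_0)-\omega(I_*)|\le\kappa\rho$. So Theorem~\ref{Thm:local} applies
with $\omega_*=\omega(I_*)$.
\end{proof}

First take $2\rho=\gamma\varepsilon^\alpha/n$, where
$n<\varepsilon^{-d\alpha}$ and $\gamma\ge2/\sqrt\kappa$. Then
$\kappa\rho^2\ge\varepsilon$, and $n\rho\le\kappa$ as soon as
$\varepsilon^\alpha\le2\kappa/\gamma$. We obtain \cite[Theorem~2.2]{GV24}, with
$\gamma_0=2/\sqrt\kappa$ and $r_0=\kappa/(2M)$ in the notation of that theorem.

Next take the smallest admissible radius, $\rho=\sqrt{\varepsilon/\kappa}$, and
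assume that $n\sqrt\varepsilon\le\kappa^{3/2}$. A trajectory which starts within
$\sqrt{\kappa\varepsilon}/M$ of the torus $I=I_*$ then stays within
$2\sqrt{\varepsilon/\kappa}$ of it for
$\exp\bigl(\kappa^{3/2}/(n\sqrt\varepsilon)\bigr)$ iterates. This is the
estimate of \cite[Theorem~7.1]{GV24} for the nucleus of a resonance, with
different constants in the two radii.

\section{Concluding comments\label{Se:comments}}

{\bf\em Comparison with earlier proofs.}
The usual route to Theorem~\ref{Thm:main} needs an analytic suspension and an
iterative normal form lemma. The route of \cite{GV24} needs a family of
symplectic maps joining $f$ to the identity, a quantitative implicit function
theorem, a formal embedding into a flow, a proof that the formal vector field
has a periodic Hamiltonian, and estimates for two approximating flows. In the
present proof Lemmas~\ref{Le:disc} and~\ref{Le:arcs} and
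Theorem~\ref{Thm:invariant} replace these steps. The frequency map is not
inverted either, because the local estimate is centred at the initial action.
This last device is not new; see, for example, \cite[Lemma~2.1]{YuLi26}.

{\bf\em The invariant in terms of the trajectory.}
Let $L_0,\dots,L_m$ be the Lagrange basis polynomials for the nodes
$0,\dots,m$, and write $f^i(x)=(p^{(i)},q^{(i)})$. Then \eqref{Eq:E} reads
\[
E(x)=\sum_{i,j=0}^m c_{ij}\,p^{(i)}\cdot q^{(j)}-S(x),\qquad
c_{ij}=\int_0^1L_i\dot L_j\,dt ,
\]
with rational coefficients which do not depend on the map. The constants in
\eqref{Eq:E-W} and \eqref{Eq:drift} do not depend on the dimension.

{\bf\em Limits of the method.}
We do not reprove the embedding theorem of \cite{GV24}, which says more about
the dynamics than the Nekhoroshev theorem requires. Our constants are explicit
but have not been optimised. We also make no claim that the time exponent
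$\alpha$ is sharp. For quasi-convex flows with at least three degrees of freedom
the classical time exponent has been improved, first at the cost of a larger
radius \cite{BounemouraM11} and recently at the classical radius \cite{YuLi26}.

\end{document}
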